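\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
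\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Automorphisms of the Shimura curves $X_0^D(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism group of the Shimura curve $X_0^D(N)$ for every discriminant $D>1$ and every level $N$ for which the genus is at least $2$. All automorphisms come from the normalizer of the uniformizing Fuchsian group. In particular, if $N$ is divisible by neither $4$ nor $9$, the only nontrivial automorphisms are the Atkin--Lehner involutions. This is the quaternionic counterpart of the work of Ogg, Kenku--Momose, Elkies and Harrison on $X_0(N)$: there the levels $37$, $63$ and $108$ are exceptional, while here no level is.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\leq\PSL_2(\R)$ be a Fuchsian group of finite covolume, and suppose that the compactification $X_\Gamma$ of $\Gamma\backslash\HH$ has genus at least $2$. An automorphism of $X_\Gamma$ is \textit{modular} if it is induced by an element of the normalizer $\Norm(\Gamma)$ of $\Gamma$ in $\PSL_2(\R)$, and \textit{exceptional} otherwise. All automorphism groups of curves in this paper are taken over $\C$.

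Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D$, let $N\geq1$ be coprime to $D$, and let $\OO\subset B$ be an Eichler order of level $N$. The group $\OO^1$ of units of norm $1$ gives a Fuchsian group $\Gamma=\OO^1/\{\pm1\}$, and the Shimura curve $X_0^D(N)$ is the canonical model of $X_\Gamma$ over $\Q$. For $D=1$ it is the modular curve $X_0(N)$. For $D>1$ it has no cusps, and it is the coarse moduli space of abelian surfaces with quaternionic multiplication and a $\Gamma_0(N)$-structure. Each divisor $k$ of $DN$ that is coprime to $DN/k$ gives an Atkin--Lehner automorphism $w_k$, defined over $\Q$. These form a group $W(D,N)\simeq(\Z/2\Z)^{\omega(DN)}$ of modular automorphisms, where $\omega(n)$ is the number of primes dividing $n$.

The automorphisms of $X_0(N)$ were found by Ogg \cite{Ogg77} for squarefree $N$, and by Kenku and Momose \cite{KM88}, Elkies \cite{Elkies90} and Harrison \cite{Harrison11} in general. Exceptional ones exist precisely for $N=37,63,108$. For other curves with cusps, see \cite{BH03,BG21,DLM22,DLM26}.

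The arguments for $X_0(N)$ rely on the cusps, and less is known when $D>1$. Rotger \cite{Rotger02} studied the case $N=1$. Kontogeorgis and Rotger \cite{KR08} showed that for squarefree $N$ the index of $W(D,N)$ in $\Aut X_0^D(N)$ is at most $2$. Their \cite[Conjecture 1.1]{KR08} predicts that the index is $1$ with finitely many exceptions. Padurariu and Saia \cite{PS} and Mercuri, Padurariu, Saia and Stirpe \cite{MPSS} verified by computer that the index is $1$ for many individual curves. Such information is needed in the study of low degree points, where one has to know all the involutions of a curve.

In this paper we settle the problem for all $D>1$ and all $N$, squarefree or not.

\begin{theorem}\label{thm:main}
Let $D>1$, and suppose that $X_0^D(N)$ has genus at least $2$. Then $X_0^D(N)$ has no exceptional automorphisms.
\end{theorem}

The normalizer of $\Gamma$ can be computed one prime at a time, so we obtain the group itself. Write $\psi(N)=N\prod_{p\mid N}(1+1/p)$.

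\begin{theorem}\label{thm:group}
Let $D>1$, suppose that $X_0^D(N)$ has genus at least $2$, and let $\kappa$ be the largest divisor of $24$ such that $\kappa^2\mid N$. Then $\Aut X_0^D(N)$ is the Galois group of a covering of complex curves
$$X_0^D(N)\longrightarrow X_0^D(N/\kappa^2)/W(D,N/\kappa^2),$$
and has order $2^{\omega(DN/\kappa^2)}\psi(N)/\psi(N/\kappa^2)$. In particular, if $4\nmid N$ and $9\nmid N$, then
$$\Aut X_0^D(N)=W(D,N).$$
\end{theorem}

Thus the prediction of Kontogeorgis and Rotger holds for these curves, and the set of exceptions is empty.

Our main tool is Proposition \ref{prop:rigid}. It says that a curve $X_0^D(N)$ of genus $g$ has no exceptional automorphisms if it has fewer than $\ell(g-1)$ supersingular points modulo some prime $\ell\nmid DN$. An exceptional automorphism would move the Hecke correspondence $T_\ell$ to a different curve with the same reduction modulo $\ell$, and we show that these two curves would meet more often than their intersection number allows. Comparing an automorphism with $T_\ell$ is an idea used by Kenku and Momose \cite{KM88}. Dose, Lido and Mercuri \cite{DLM22} combined it with gonality bounds to show that automorphisms preserve elliptic points and cusps. The rigidity of lifts of the Frobenius correspondence, and the role of the supersingular points in it, go back to Ihara \cite{Ihara82}.

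The criterion, proved in Section \ref{sec:criterion}, is strongest for $\ell=2$. When $DN$ is even and squarefree this prime is unavailable, and we use instead the Galois action on the CM points fixed by $w_{DN}$. The two arguments together leave nine curves. Seven of them have squarefree level and are treated in Section \ref{sec:squarefree}. The other two, $X_0^6(49)$ and $X_0^6(25)$, are treated in Section \ref{sec:nonsquarefree}.

\subsection{Data used}
The proof requires no new machine computation. Apart from a few class numbers and class fields of small discriminant, it uses two pieces of data from the standard tables \cite{Cremona,LMFDB}. These are the degrees of the weight $2$ newforms of levels $15$, $21$, $51$, $55$, $69$, $85$, $105$, and the coefficients $a_5$ of those of levels $42$ and $294$.

\section{Previous work}\label{sec:previous}

From now on $D>1$, the curve $X\coloneqq X_0^D(N)$ has genus $g\geq2$, and
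$$m\coloneqq DN,\qquad \omega\coloneqq\omega(m),\qquad W\coloneqq W(D,N),\qquad G\coloneqq\Aut X.$$
For a prime $p\mid m$ and a discriminant $\Delta<0$ of conductor prime to $p$, put
$$\nu_p(\Delta)\coloneqq\begin{cases}
1-\leg{\Delta}{p}&\text{if }p\mid D,\\
0&\text{if }p^2\mid N\text{ and }p\mid\Delta,\\
1+\leg{\Delta}{p}&\text{otherwise.}
\end{cases}$$
The elliptic points of $X$ have order $2$ or $3$. Their numbers $e_2$, $e_3$ and the genus are given by
\begin{equation}\label{eq:genus}
e_2=\prod_{p\mid m}\nu_p(-4),\qquad e_3=\prod_{p\mid m}\nu_p(-3),\qquad g=1+\frac{\varphi(D)\psi(N)}{12}-\frac{e_2}4-\frac{e_3}3,
\end{equation}
see \cite[Theorem 39.4.20]{Voight}. The following standard fact is the starting point of \cite{Rotger02,KR08}.

\begin{lemma}\label{lem:orbifold}
An automorphism of $X$ that permutes the elliptic points of order $2$, and also those of order $3$, is modular.
\end{lemma}
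\begin{proof}
It is an automorphism of the orbifold $\Gamma\backslash\HH$. It therefore lifts to the universal cover $\HH$, and the lift normalizes the group $\Gamma$ of deck transformations.
\end{proof}

So Theorem \ref{thm:main} holds if $e_2=e_3=0$. For squarefree $N$, further sufficient conditions are given in \cite[Theorems 1.6 and 1.7]{KR08}. They involve the splitting of the primes dividing $m$ in $\Q(i)$ and $\Q(\sqrt{-3})$, and the powers of $2$ dividing $g-1$ and $\#X(\F_p)$. In \cite[Section 5]{MPSS} these conditions are combined with point counts for $10609$ pairs with $N$ squarefree and $m\leq10000$, and $G=W$ is proved for all but $12$ of them. We will not use these conditions or computations.

We divide the curves into three classes: $m$ squarefree and even, $m$ squarefree and odd, and $m$ not squarefree.

\section{Tools}\label{sec:tools}

\subsection{Fixed points}\label{sec:fixed}
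The stabilizer in $G$ of a point $P$ acts faithfully on the tangent line at $P$. Hence it is cyclic, and it embeds into the group of roots of unity of any field over which $P$ and all elements of $G$ are defined.

A point $P\in X(\C)$ is a \textit{CM point of discriminant $\Delta$} if it comes from an optimal embedding into $\OO$ of the order of discriminant $\Delta$ in $K=\Q(\sqrt\Delta)$. In this case $K(P)$ is the ring class field of that order, by a theorem of Shimura \cite{Shimura67} (see also \cite[Appendix]{GR06}).

We need the following result of Ogg \cite[Theorem 2 and p.~283]{Ogg83}. For $k>2$, the set $\Fix(w_k)$ of fixed points of $w_k$ consists of CM points of discriminant $-4k$ and, if $k\equiv3\pmod4$, of discriminant $-k$. If such a discriminant $\Delta$ has conductor prime to $m/k$, then the number of fixed points of discriminant $\Delta$ is
\begin{equation}\label{eq:ogg}
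h(\Delta)\prod_{p\mid m/k}\nu_p(\Delta),
\end{equation}
where $h(\Delta)$ is the class number.

\subsection{Fields of definition}
Let $J$ be the Jacobian of $X$. As $g\geq2$, the group $G$ acts faithfully on $J$. By Ribet's isogeny theorem (see \cite[Section 2.1]{MPSS} for the statement in arbitrary level), there is an isogeny over $\Q$
\begin{equation}\label{eq:isogeny}
J\sim\prod_fA_f^{n_f}.
\end{equation}
Here $f$ runs over the Galois orbits of weight $2$ newforms for $\Gamma_0(DN_f)$ with $N_f\mid N$, and $n_f$ is the number of divisors of $N/N_f$. The copies of $A_f$ are given by the degeneracy maps. The variety $A_f$ is simple over $\Q$, and $K_f\coloneqq\End_\Q(A_f)\otimes\Q$ is a totally real field. For a prime $q\mid D$, the involution $w_q$ acts on $A_f^{n_f}$ as $a_q(f)=\pm1$.

Fix an auxiliary prime $\lambda\nmid m$. The Tate module $V_\lambda(J)\otimes\Qbar_\lambda$ is a direct sum of the two-dimensional Galois representations $\rho_f$ attached to the newforms in these orbits. The $\rho_f$ are irreducible and pairwise non-isomorphic, and they all have cyclotomic determinant.

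\begin{lemma}\label{lem:field}
All elements of $G$ are defined over a compositum $L$ of quadratic fields which is ramified only at primes $p$ with $p^2\mid N$. If $\chi(D)=1$ for every Dirichlet character $\chi$ belonging to $L$, then $w_D$ is central in $G$.
\end{lemma}
\begin{proof}
Let $L$ be the smallest field over which all endomorphisms of $J$ are defined. It is Galois over $\Q$. By \cite{Ribet75} it is unramified at the primes where $J$ is semistable, and these include all $p$ with $p^2\nmid N$.

Each $A_f$ has multiplicative reduction at the primes dividing $D$, so $f$ does not have CM. Hence $\rho_f$ stays irreducible on $H=\Gal(\Qbar/L)$, see \cite[Section 4]{Ribet77}. Now $\End(J_{\Qbar})\otimes\Qbar_\lambda$ embeds Galois equivariantly into a direct sum of spaces $\Hom_H(\rho_f,\rho_{f'})$. Each nonzero summand is a line, on which $\Gal(L/\Q)$ acts by a character $\chi$ with $\rho_{f'}\simeq\rho_f\otimes\chi$. Taking determinants gives $\chi^2=1$. This proves the first claim.

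For such a summand we have $a_q(f')=\chi(q)a_q(f)$ for all $q\mid D$. So if $\chi(D)=1$, then $w_D$ acts by the same sign on $\rho_f$ and $\rho_{f'}$. Under the hypothesis of the second claim, $w_D$ therefore commutes with every endomorphism of $J$.
\end{proof}

\subsection{Reduction modulo a prime}\label{sec:reduction}
Let $M$ be coprime to $D$ and let $p\nmid DM$ be a prime. The coarse moduli schemes give proper flat models $\mathcal X$ of $X_0^D(M)$ and $\mathcal Y$ of $X_0^D(Mp)$ over $\Z_p$, with two degeneracy maps $\alpha,\beta\colon\mathcal Y\to\mathcal X$. We use the following description, for which see \cite[Theorem 4.7]{Buzzard}. The passage to coarse spaces is as in \cite[VI.6]{DR73}.

The scheme $\mathcal X$ is smooth. Let $F$ be the Frobenius endomorphism of $\mathcal X_{\F_p}$. The fiber $\mathcal Y_{\F_p}$ is the reduced union of the images of two closed immersions $i_1,i_2\colon\mathcal X_{\F_p}\to\mathcal Y_{\F_p}$. The two components meet exactly at the supersingular points, where they cross transversally, and
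\begin{equation}\label{eq:ES}
\alpha i_1=\beta i_2=\mathrm{id},\qquad\beta i_1=\alpha i_2=F.
\end{equation}
The involution $w_p$ swaps the two components, while $w_k$ preserves them if $p\nmid k$.

\subsection{The normalizer}
The next lemma is well known for $D=1$, see \cite[Section 3]{CN79}. Let $\kappa$ be as in Theorem \ref{thm:group}. For $p\nmid D$ identify $\OO_p$ with $\smat{\Z_p}{\Z_p}{N\Z_p}{\Z_p}$. Let $\OO'\supseteq\OO$ be the Eichler order of level $N/\kappa^2$ with $\OO'_p=\smat{\Z_p}{\kappa^{-1}\Z_p}{N\kappa^{-1}\Z_p}{\Z_p}$ for all such $p$.

\begin{lemma}\label{lem:normalizer}
The group $\Norm(\Gamma)$ is the image of the group of elements of $B^\times$ of positive norm that normalize $\OO'$. Consequently, Theorem \ref{thm:main} implies Theorem \ref{thm:group}.
\end{lemma}
\begin{proof}
Since $\kappa\mid24$, the congruence $ad\equiv1\pmod\kappa$ implies $a\equiv d\pmod\kappa$. So $\OO^1=(\Z+\kappa\OO')^1$, and an element normalizing $\OO'$ normalizes $\OO^1$.

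Conversely, an element of $\Norm(\Gamma)$ normalizes the $\Q$-span $B$ of $\OO^1$. By Skolem--Noether it is represented by some $\gamma\in B^\times$ of positive norm. By strong approximation, $\gamma$ normalizes $\OO_p^1$ for all $p$. If $p\mid D$, it normalizes the unique maximal order $\OO_p'$.

Let $p\nmid D$, and put $k=v_p(N)$ and $r=v_p(\kappa)$. In the Bruhat--Tits tree, let $x_i$ be the class of the lattice $\Z_p\oplus p^i\Z_p$. Consider a vertex whose nearest point on the line $(x_i)_{i\in\Z}$ is $x_i$, at distance $\delta$. It is fixed by $\smat1101$ if and only if $\delta\leq i$, and by $\smat10N1$ if and only if $\delta\leq k-i$. It is fixed by all $\smat a00{a^{-1}}$ with $a\in\Z_p^\times$ if and only if $\delta\leq v_p(24)$. These matrices generate $\OO_p^1$ topologically. So the vertices fixed by $\OO_p^1$ are those within distance $r$ of the path from $x_r$ to $x_{k-r}$. The element $\gamma$ preserves this set, hence the path, and hence the corresponding Eichler order $\OO_p'$.

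It follows that $\Norm(\Gamma)\backslash\HH=X_0^D(N/\kappa^2)/W(D,N/\kappa^2)$. Comparing areas gives $[\OO'^1:\OO^1]=\psi(N)/\psi(N/\kappa^2)$, and the last claim follows.
\end{proof}

\section{A criterion from supersingular points}\label{sec:criterion}

For a prime $\ell\nmid m$, let $s_\ell$ be the number of supersingular points in $X(\overline\F_\ell)$.

\begin{proposition}\label{prop:rigid}
Suppose that there is a prime $\ell\nmid m$ such that
$$s_\ell<\ell(g-1)\qquad\text{or}\qquad\#X(\F_{\ell^2})<2\ell(g-1).$$
Then $X$ has no exceptional automorphisms.
\end{proposition}
\begin{proof}
Let $R$ be the ring of Witt vectors of $\overline\F_\ell$ and let $Y=X_0^D(N\ell)$. We use the notation of Section \ref{sec:reduction} with $(M,p)=(N,\ell)$, after base change to $R$. Let $\mathcal T\subset\mathcal X\times\mathcal X$ be the image of $(\alpha,\beta)$. It is a relative Cartier divisor, and its generic fiber $T$ is geometrically irreducible. By \eqref{eq:ES}, the pushforward of the special fiber of $\mathcal Y$ is $\Phi+\Phi'$, where
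$$\Phi=\{(x,Fx)\},\qquad\Phi'=\{(Fy,y)\}.$$
This cycle is reduced. Hence $Y\to T$ is birational, and $\Phi+\Phi'$ is the special fiber of $\mathcal T$. The curves $\Phi$ and $\Phi'$ meet transversally, at the points $(x,Fx)$ with $x\in X(\F_{\ell^2})$. In particular, $X(\F_{\ell^2})$ contains the set $S$ of supersingular points. Put $n=\#X(\F_{\ell^2})$.

Let $u\in G$. By Lemma \ref{lem:field}, $u$ is defined over a field $L$ that is unramified at $\ell$, and the Frobenius element $\sigma\in\Gal(L/\Q)$ satisfies $\sigma^2=1$. Embed $L$ in $R[1/\ell]$. Since $g\geq2$, both $u$ and $u^\sigma$ extend to automorphisms of $\mathcal X$. On the special fiber they satisfy
$$Fu=u^\sigma F,\qquad Fu^\sigma=uF.$$
So $u\times u^\sigma$ preserves both $\Phi$ and $\Phi'$, and $\mathcal T'\coloneqq(u\times u^\sigma)(\mathcal T)$ has the same special fiber as $\mathcal T$. We claim that its generic fiber $T'$ is equal to $T$.

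Suppose not. Then $T\cap T'$ is finite. Intersection numbers are preserved by specialization, and $\Phi^2=\Phi'^2=\ell(2-2g)$, so
\begin{equation}\label{eq:intersection}
T\cdot T'=(\Phi+\Phi')^2=2n-4\ell(g-1).
\end{equation}

Let $x\in X(\F_{\ell^2})$ be a point outside $S\cup u(S)$. Write the completed local ring of $\mathcal X\times\mathcal X$ at $z=(x,Fx)$ as $R[[\xi,\eta]]$, where $\xi$ and $\eta$ are parameters on the two factors. As $x\notin S$, there are two points of $\mathcal Y$ above $z$, namely $i_1(x)$ and $i_2(Fx)$, and $\mathcal Y$ is smooth at both. By \eqref{eq:ES}, $\alpha$ is \'etale at the first and $\beta$ is \'etale at the second. Hence $\mathcal T$ has two branches at $z$, of the form
$$\eta=a(\xi)\qquad\text{and}\qquad\xi=b(\eta).$$
Here $a$ and $b$ are power series over $R$. Their constant and linear terms are divisible by $\ell$, because the branches pass through $z$ and $F$ has zero differential. As $u^{-1}(x)\notin S$, the divisor $\mathcal T'$ also has two branches $\eta=a'(\xi)$ and $\xi=b'(\eta)$ of the same form.

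By Hensel's lemma, each of the two systems
$$\eta=a(\xi),\quad\xi=b'(\eta)\qquad\text{and}\qquad\eta=a'(\xi),\quad\xi=b(\eta)$$
has a solution in $\ell R\times\ell R$. If the solutions differ, they are two points of $T\cap T'$ reducing to $z$. If they coincide, they give a point of $T\cap T'$ at which $T$ is singular. In both cases the points reducing to $z$ contribute at least $2$ to $T\cdot T'$. All other contributions are nonnegative, so
$$T\cdot T'\geq2\bigl(n-\#(S\cup u(S))\bigr).$$
Comparing this with \eqref{eq:intersection} gives $\#(S\cup u(S))\geq2\ell(g-1)$. But the reduction of $u$ is defined over $\F_{\ell^2}$, so $S\cup u(S)$ is a subset of $X(\F_{\ell^2})$ with at most $2s_\ell$ elements. This contradicts the hypothesis, and proves the claim.

Since $Y$ is the normalization of $T=T'$, the map $u\times u^\sigma$ induces an automorphism $v$ of $Y$ with $\alpha v=u\alpha$. So for every $P\in X(\C)$, the map $\alpha$ has the same ramification indices above $P$ as above $u(P)$. These indices are the lengths of the orbits on $\mathbb P^1(\F_\ell)$ of the stabilizer in $\Gamma$ of a lift of $P$ to $\HH$. If $P$ is not elliptic, they are all $1$. If $P$ is elliptic of order $e\in\{2,3\}$, a generator of the stabilizer generates a maximal quadratic order $\Z[i]$ or $\Z[\zeta_3]$ in $\OO$. It is therefore not scalar modulo $\ell$, and the largest index is $e$. Hence $u$ permutes the elliptic points of each order, and it is modular by Lemma \ref{lem:orbifold}.
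\end{proof}

\begin{corollary}\label{cor:numerical}
Suppose that there is a prime $\ell\nmid m$ such that
\begin{equation}\label{eq:criterion}
\varphi(D)\psi(N)>3\left(\ell+1-\leg{-4}{\ell}\right)e_2+4\left(\ell+1-\leg{-3}{\ell}\right)e_3.
\end{equation}
Then $X$ has no exceptional automorphisms.
\end{corollary}
\begin{proof}
By Section \ref{sec:reduction}, the genus of $X_0^D(N\ell)$ is $2g+s_\ell-1$. Applying \eqref{eq:genus} to both curves gives
$$s_\ell=\frac{(\ell-1)\varphi(D)\psi(N)}{12}+\left(1-\leg{-4}{\ell}\right)\frac{e_2}4+\left(1-\leg{-3}{\ell}\right)\frac{e_3}3.$$
So \eqref{eq:criterion} is equivalent to $s_\ell<\ell(g-1)$.
\end{proof}

To apply \eqref{eq:criterion} we divide it by $2^\omega$. The left side becomes
\begin{equation}\label{eq:Pi}
\Pi\coloneqq\prod_{p\mid D}\frac{p-1}2\prod_{p^k\parallel N}\frac{p^{k-1}(p+1)}2.
\end{equation}
A nonzero $e_2$ equals $2^{\omega-1}$ if $2\mid m$ and $2^\omega$ otherwise. A nonzero $e_3$ equals $2^{\omega-1}$ if $3\mid m$ and $2^\omega$ otherwise.

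\section{Squarefree level}\label{sec:squarefree}

Throughout this section $N$ is squarefree. The following result is contained in \cite[Proposition 1.5]{KR08}. We include a proof, whose main point is to deal with the repeated factors in \eqref{eq:isogeny}.

\begin{proposition}\label{prop:abelian}
The group $G$ is an elementary abelian $2$-group, and all its elements are defined over $\Q$.
\end{proposition}
\begin{proof}
The field $L$ of Lemma \ref{lem:field} is unramified at all primes, so $L=\Q$. For $p\mid N$, the model of $X$ given by Section \ref{sec:reduction} with $M=N/p$ is stable, so $G$ acts on it. Let $G_0$ be the subgroup of elements that preserve both components of the special fiber for every $p\mid N$. Then $G=G_0W$. It suffices to show that every $u\in G_0$ acts on each $A_f^{n_f}$ as $\pm1$.

Fix $p\mid N$ and let $J'$ be the Jacobian of $X_0^D(N/p)$. The map $(\alpha^*,\beta^*)\colon J'^2\to J$ has finite kernel. Its image is the sum of the isotypic parts with $p\nmid N_f$, which is preserved by $u^*$. Hence there are $a,b,c,d\in\End_\Q(J')\otimes\Q$ with
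$$u^*\alpha^*=\alpha^*a+\beta^*c,\qquad u^*\beta^*=\alpha^*b+\beta^*d.$$
After clearing denominators, these identities extend to $\Pic^0$ of the models over $\Z_p$. On the special fiber write $ui_j=i_ju_j$ for $j=1,2$, and put $V=F^*$. Then $V$ commutes with $a,b,c,d$. Applying $i_1^*$ and $i_2^*$ and using \eqref{eq:ES}, we get
$$u_1^*=a+cV,\qquad u_1^*V=b+dV,\qquad u_2^*V=aV+c,\qquad u_2^*=bV+d.$$
Eliminating $u_1^*$ and $u_2^*$ gives
$$cV^2+(a-d)V-b=0,\qquad bV^2+(d-a)V-c=0.$$
The sum of these equations is $(b+c)(V^2-1)=0$. The eigenvalues of $V$ have absolute value $\sqrt p$, so $b=-c$, and then
$$c\,(V+V^{-1})=d-a.$$
Write $V_\lambda(J')\otimes\Qbar_\lambda=\bigoplus\rho_f\otimes M_f$. The endomorphisms $a,c,d$ act through the multiplicity spaces $M_f$. The endomorphism $V$ acts through the $\rho_f$, where its eigenvalues are the roots $\pi,\pi'$ of $t^2-a_p(f)t+p$. If $c$ is nonzero on $M_f$, the last equation forces $\pi+\pi^{-1}=\pi'+\pi'^{-1}$. As $\pi\pi'=p\neq1$, this means that $\pi=\pi'$. But in weight $2$ the two roots are always distinct, by \cite[Theorem 2.1]{CE98}. So $b=c=0$ and $a=d$.

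Now let $f$ be any form in \eqref{eq:isogeny}. The degeneracy maps identify $\Hom_\Q(A_f,J)\otimes\Q$ with $K_f\otimes\bigotimes_{p\mid N/N_f}\Q^2$. We have shown that the $K_f$-linear map $u^*$ commutes with the action of $M_2(\Q)$ on each factor $\Q^2$. So it is a scalar in $K_f$. It has finite order and $K_f$ is totally real, so it is $\pm1$.
\end{proof}

In particular, every element of $G$ preserves each set $\Fix(w_k)$, and the stabilizer of a point has order at most $2$.

\subsection{Even $m$}

\begin{proposition}\label{prop:even}
If $m$ is squarefree and even, then $G=W$.
\end{proposition}
\begin{proof}
The field $K=\Q(\sqrt{-m})$ has discriminant $-4m$. Let $H$ be its Hilbert class field and put $A=\Gal(H/K)$. By Section \ref{sec:fixed}, $\Fix(w_m)$ has $h(-4m)=\#A$ elements, and each of them generates $H$ over $K$. So the abelian group $A$ acts simply transitively on $\Fix(w_m)$.

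By Proposition \ref{prop:abelian}, $G$ acts on $\Fix(w_m)$ and commutes with $A$. A permutation commuting with a simply transitive abelian group belongs to that group, so we get a homomorphism $G\to A$. Its image lies in $A[2]$, and its kernel has order $2$. Exactly $\omega$ primes ramify in $K$, so genus theory gives $\#A[2]=2^{\omega-1}$. Hence $\#G\leq2^\omega=\#W$.
\end{proof}

\subsection{Odd $m$}

\begin{proposition}\label{prop:odd}
If $m$ is squarefree and odd, then $G=W$.
\end{proposition}
\begin{proof}
For $\ell=2$, inequality \eqref{eq:criterion} reads $\varphi(D)\psi(N)>9e_2+16e_3$. When it holds, we are done by Corollary \ref{cor:numerical} and Lemma \ref{lem:normalizer}.

By \eqref{eq:genus}, $e_2\neq0$ if and only if all $p\mid D$ are $3$ modulo $4$ and all $p\mid N$ are $1$ modulo $4$. Likewise, $e_3\neq0$ if and only if no $p\mid D$ is $1$ modulo $3$ and no $p\mid N$ is $2$ modulo $3$. The integer $D$ has at least two prime factors, and all factors in \eqref{eq:Pi} are positive integers. So the pairs for which the inequality fails are quickly listed, and they are given in Table \ref{tab:odd}.

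\begin{table}[H]
\centering
\begin{tabular}{l|c|l}
Case & \eqref{eq:criterion} fails for & Pairs $(D,N)$\\
\hline
$e_2\neq0$, $e_3=0$ & $\Pi\leq9$ & $(21,1)$, $(57,1)$, $(21,5)$\\
$e_2=0$, $e_3\neq0$, $3\nmid m$ & $\Pi\leq16$ & $(55,1)$, $(85,1)$\\
$e_2=0$, $e_3\neq0$, $3\mid m$ & $\Pi\leq8$ & $(15,1)$, $(51,1)$, $(15,7)$\\
$e_2e_3\neq0$, $3\nmid m$ & $\Pi\leq25$ & none\\
$e_2e_3\neq0$, $3\mid m$ & $\Pi\leq17$ & $(33,1)$, $(69,1)$
\end{tabular}
\caption{The odd squarefree cases not covered by $\ell=2$.}
\label{tab:odd}
\end{table}

The pairs $(15,1)$, $(21,1)$ and $(33,1)$ give curves of genus $1$, so seven curves remain. We treat $(57,1)$ last. The other six are listed in Table \ref{tab:six}.

\begin{table}[H]
\centering
\begin{tabular}{c|c|c|c}
$(D,N)$ & $g$ & $\#W$ & Dimensions of the simple factors of $J$ over $\Q$\\
\hline
$(51,1)$, $(55,1)$, $(69,1)$ & $3$ & $4$ & $1,2$\\
$(85,1)$ & $5$ & $4$ & $1,2,2$\\
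$(15,7)$, $(21,5)$ & $5$ & $8$ & $1,1,1,2$
\end{tabular}
\caption{The decomposition \eqref{eq:isogeny}, from \cite{LMFDB}.}
\label{tab:six}
\end{table}

Let $r$ be the number of simple factors, counted with multiplicity. By Proposition \ref{prop:abelian}, $J$ is isogenous over $\Q$ to a product of nonzero subvarieties on which $G$ acts by distinct characters with values $\pm1$. There are at most $r$ of these, so $\#G\leq2^r$. If equality holds, then some element of $G$ acts on $J$ as $-1$, and $X_\C$ is hyperelliptic.

For the three curves of genus $3$ this gives $\#G\leq4$. Each of the three curves of genus $5$ has an involution with $8$ fixed points, by \eqref{eq:ogg}. For $(85,1)$ it is $w_{17}$, as $h(-68)=4$ and $\nu_5(-68)=2$. For the other two it is $w_{105}$, as $h(-420)=8$. The quotient by this involution has genus $1$. By the Castelnuovo--Severi inequality, a hyperelliptic double cover of a genus $1$ curve has genus at most $3$. So these curves are not hyperelliptic, and $\#G\leq2^{r-1}=\#W$.

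Finally, let $(D,N)=(57,1)$. By \eqref{eq:ogg}, $w_{19}$ has two fixed points of discriminant $-19$ and six of discriminant $-76$. Since $h(-19)=1$ and $h(-76)=3$, only the first two are defined over $\Q(\sqrt{-19})$. So $G$ permutes these two points, with stabilizers of order $2$, and $\#G\leq4=\#W$.
\end{proof}

\section{Non-squarefree level}\label{sec:nonsquarefree}

It remains to prove Theorem \ref{thm:main} when $N$ is not squarefree. Corollary \ref{cor:numerical} covers all but two of these curves.

\begin{proposition}\label{prop:nonsquarefree}
If $N$ is not squarefree and $(D,N)\neq(6,25),(6,49)$, then $X$ has no exceptional automorphisms.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:orbifold} we may assume that $X$ has elliptic points. Put $c=3$ if $e_3=0$, put $c=4$ if $e_2=0$, and put $c=7$ if $e_2e_3\neq0$. Then \eqref{eq:criterion} holds as soon as
\begin{equation}\label{eq:crude}
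\Pi>c(\ell+2),\qquad\text{or}\qquad6\mid m\ \text{ and }\ \Pi>c(\ell+2)/2.
\end{equation}
Let $p$ be a prime with $p^2\mid N$. By \eqref{eq:genus}, in the three cases $p$ is congruent to $1$ modulo $4$, $3$ and $12$, respectively. So $p\geq5$ and $p+1\geq2c$. The factor of $p$ in \eqref{eq:Pi} is therefore at least $cp$. The factor of $2$ is at least $1/2$, and all other factors are at least $1$.

Suppose first that $m$ has a prime factor outside $\{2,3,p\}$, and let $q$ be the largest one. Then $r=\max(p,q)\geq7$ is the largest prime factor of $m$. Since $p,q\geq5$, we have
$$\Pi\geq\frac{cp(q-1)}4\geq cr.$$
If $6\nmid m$, then \eqref{eq:crude} holds for $\ell=2$ or $\ell=3$, whichever does not divide $m$. If $6\mid m$, Bertrand's postulate gives a prime $\ell$ with $r<\ell<2r-2$, and \eqref{eq:crude} holds for this $\ell$.

Otherwise $D=6$ and $N=p^k$ with $k\geq2$, so $\varphi(D)\psi(N)=2p^{k-1}(p+1)$ and $e_2,e_3\in\{0,4\}$.

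\textsc{The case $p=5$}: here $e_3=0$, and for $\ell=7$ the right side of \eqref{eq:criterion} is $108$. For $k\geq3$ the left side is at least $300$.

\textsc{The case $p=7$}: here $e_2=0$, and for $\ell=5$ the right side is $112$. For $k\geq3$ the left side is at least $784$.

\textsc{The case $p\geq11$}: for $\ell=5$ the right side is at most $172$, and the left side is at least $264$.
\end{proof}

\subsection{The curve $X_0^6(49)$}

This curve has genus $9$ and $s_5=40=5(g-1)$, so the first condition of Proposition \ref{prop:rigid} just fails. We use the second one.

\begin{proposition}\label{prop:49}
The curve $X_0^6(49)$ has no exceptional automorphisms.
\end{proposition}
\begin{proof}
In \eqref{eq:isogeny} the newform of level $42$ occurs twice, and it has $a_5=-2$. The seven newforms of level $294$ occur once each, and they have $a_5=\pm1,2,\pm3,\pm4$, see \cite{Cremona}. The sum of $a_5^2$ over these nine factors is $64$. Hence
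$$\#X(\F_{25})=26-\sum(a_5^2-10)=26-64+90=52.$$
This is less than $2\cdot5\cdot(g-1)=80$, so Proposition \ref{prop:rigid} applies.
\end{proof}

\begin{remark}
The count can be checked without tables. An ordinary point of $X(\F_{25})$ lifts to a CM point whose order contains an element of norm $25$ and trace prime to $5$. The only such discriminants occurring on $X_0^6(49)$ are $-24$ and $-19$, with $4$ and $8$ points, and $40+4+8=52$.
\end{remark}

\subsection{The curve $X_0^6(25)$}

For the last curve we compare the roots of unity in the fields of definition of two sets of CM points.

\begin{proposition}\label{prop:25}
We have $\Aut X_0^6(25)=W(6,25)$.
\end{proposition}
\begin{proof}
Here $g=5$ and $\#W=8$. The only quadratic field unramified outside $5$ is $\Q(\sqrt5)$, and $\leg65=1$. So by Lemma \ref{lem:field}, all elements of $G$ are defined over $\Q(\sqrt5)$, and $w_6$ is central in $G$.

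We have $h(-24)=h(-100)=2$ and $h(-600)=8$. By \eqref{eq:ogg}, the involutions $w_6$, $w_{25}$ and $w_{150}$ have $4$, $4$ and $8$ fixed points, respectively. Let $U=\{1,w_6,w_{25},w_{150}\}$. By the Riemann--Hurwitz formula, $C=X/\langle w_6\rangle$ has genus $2$ and $X/U$ has genus $0$. So $U/\langle w_6\rangle$ is generated by the hyperelliptic involution of $C$, which is central in $\Aut C$. Since $G/\langle w_6\rangle$ embeds in $\Aut C$, it follows that $U$ is normal in $G$. The involutions $w_{25}$ and $w_{150}$ have different numbers of fixed points, so they are not conjugate. Hence $w_{25}$ is central as well.

Thus $G$ acts on the sets $\Fix(w_6)$ and $\Fix(w_{25})$, each of size $4$. Both actions are transitive, because the orbits of $W$ on these sets already have size $4$. So the stabilizer in $G$ of any of these eight points has order $k=\#G/4$.

By Section \ref{sec:fixed}, the points of $\Fix(w_6)$ are defined over the ring class field $\Q(\sqrt2,\sqrt{-3})$ of discriminant $-24$. The field $\Q(\sqrt2,\sqrt{-3},\sqrt5)$ has $6$ roots of unity, so $k\mid6$. The points of $\Fix(w_{25})$ are defined over the ring class field $\Q(i,\sqrt5)$ of discriminant $-100$. This field has $4$ roots of unity, so $k\mid4$. Hence $k\leq2$ and $\#G\leq8$.
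\end{proof}

Propositions \ref{prop:even}, \ref{prop:odd}, \ref{prop:nonsquarefree}, \ref{prop:49} and \ref{prop:25} together prove Theorem \ref{thm:main}. Theorem \ref{thm:group} follows by Lemma \ref{lem:normalizer}.

\end{document}
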